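\documentclass[aps,prb,reprint]{revtex4-2}
\usepackage{amsmath,amssymb,bm,hyperref}
\begin{document}

\title{Fate of the BCS state in a dilute binary Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mean-field theory predicts that any inter-species attraction drives a binary Bose gas into a Bardeen-Cooper-Schrieffer (BCS) state above the temperature of Bose-Einstein condensation (BEC). We test this prediction against the exact quantum Gibbs state, with the contact interaction regularized on a lattice. At weak coupling $u$ we prove that a pair field and a Rabi field produce the same pressure throughout the critical region, up to an error far below the pairing energy scale $u^3$. The proof holds in the thermodynamic limit, for any masses and any couplings in the mean-field-stable region. It yields an inequality between the pair amplitude and the spin susceptibility, which the predicted BCS state violates by a diverging factor. That state is therefore absent in the dilute limit. In the classical-field theory of the transition we show further that pair order requires BEC of both species.
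\end{abstract}
\maketitle

\textit{Introduction}--
Whether bosons can condense as overlapping pairs without condensing individually is an old question \cite{old}. In a single-component gas with attraction, collapse occurs first \cite{collapse}. A binary gas is more promising, because intra-species repulsion can stabilize an inter-species attraction. For the symmetric mixture, Shen and Yin \cite{SY} found in mean-field theory that a BCS state with gapped atoms always lies between the normal and BEC states, however weak the attraction.

Related questions have been studied in self-consistent approximations. The same attraction also favors a transverse ferromagnet \cite{ferro}, which can give way to phase separation \cite{He}. Pairing in the presence of atomic condensates has been proposed for droplets and compared with Bogoliubov theory \cite{HuLiu}. How and Yip found that composite order is preempted by a joint first-order transition in several Ginzburg-Landau models \cite{HowYip}, and Yuan rigorously excluded a floating phase in a classical two-component XY model \cite{Yuan}. These works do not decide the present problem. The predicted BCS state lies inside the critical region of a quantum gas, where perturbation theory fails. Rigorous derivations of the three-dimensional classical-field theory \cite{Phi43} are set in a fixed box and need an interaction range much longer than the thermal wavelength.

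In this work we treat the critical region of the quantum gas directly, with on-site interactions and in infinite volume. Our main result, Eq.~(\ref{main}), is an emergent symmetry between the pair and spin channels. We first show that it excludes the BCS state of Ref.~\cite{SY} at weak coupling. We then prove it by reversing world lines of one species. Finally we show that, for classical fields, pair order implies BEC.

\textit{General Model}--
We set $k_BT=1$ and consider a periodic cubic lattice of $V$ sites, with
\begin{equation}
H=\sum_i c_i^\dagger(t_iD-\mu_i)c_i+\frac u2\sum_{x,i,j}g_{ij}\,n_{ix}(n_{jx}-\delta_{ij}).
\end{equation}
Here $i,j=1,2$, $n_{ix}=c_{ix}^\dagger c_{ix}$, and $-D$ is the lattice Laplacian. For lattice spacing $d_0$ we have $t_i=\hbar^2/2m_id_0^2$, and $ug_{ij}d_0^3$ are the contact couplings. We fix $t_i>0$ and a symmetric matrix $g$ with $g_{ii}>0$ and $g_{12}^2<g_{11}g_{22}$. The dilute limit is $u\to0$, with $u$ proportional to the ratio of scattering length to thermal wavelength. The limit $V\to\infty$ is always taken first.

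Let $n_i^c$ and $p_c$ be the critical densities and pressure of the ideal gas. The Hartree-Fock transition point is $\mu_i^c=u\sum_jg_{ij}(1+\delta_{ij})n_j^c$. We probe the gas with a pair field or a Rabi field,
\begin{align}
H_P&=H-h\sum_x(c_{1x}c_{2x}+h.c.),\nonumber\\
H_R&=H-h\sum_x(c_{1x}^\dagger c_{2x}+h.c.),
\end{align}
and write $p_{P,R}(h)=\lim V^{-1}\ln\mathrm{Tr}\,e^{-H_{P,R}}$. We work in the window
\begin{equation}\label{window}
|\mu_i-\mu_i^c|\le C_0u^{3/2},\qquad 0\le h\le C_0u^2,
\end{equation}
which is much wider in $\mu_i$ than the critical scale $u^2$. Our main result is the following.

\emph{For every $C_0\ge1$ and $0<\gamma<1/4$, and all sufficiently small $u$,}
\begin{equation}\label{main}
\begin{aligned}
p_R(h')&\ge p_P(h)-u^{3+\gamma},\\
p_P(h')&\ge p_R(h)-u^{3+\gamma}
\end{aligned}
\end{equation}
\emph{throughout the window (\ref{window}), where $h'=(1+\sqrt u)h$.}

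\textit{BCS pairing state}--
The spontaneous pair amplitude is $\Phi=\frac12p_P'(0^+)$. The coherence $\langle c_{1x}^\dagger c_{2x}\rangle$ induced by a Rabi field is $\Sigma(h)=\frac12p_R'(h)$. By convexity, $p_P(h)-p_P(0)\ge2h\Phi$ and $p_R(h)-p_R(0)\le2h\Sigma(h)$. Hence Eq.~(\ref{main}) gives
\begin{equation}\label{response}
\Sigma(h)\ge\frac{\Phi}{1+\sqrt u}-\frac{u^{3+\gamma}}{2h},\qquad 0<h\le u^2.
\end{equation}
Let the spin susceptibility $\chi$ be the supremum of $\Sigma(h)/h$ over the weak fields $0<h\le u^{2+\gamma/2}$. Choosing $h=u^{2+\gamma/2}/\sqrt{1+u\chi}$, we obtain
\begin{equation}\label{bound}
\Phi^2\le4u^{2+\gamma}(1+u\chi).
\end{equation}

We compare this with the theory of Ref.~\cite{SY}, where $t_1=t_2=t$, $g_{11}=g_{22}$ and $g_{12}<0$. In terms of its shifted chemical potential $\mu'$ and order parameter $|\Delta|=u|g_{12}|\Phi$, put $tk_\pm^2=-\mu'\pm|\Delta|$. At small $u$ the long-wavelength modes dominate the number and gap equations, which become
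\begin{equation}
n=n^c-\frac{k_++k_-}{8\pi t},\qquad \Phi=\frac{k_+-k_-}{8\pi t}.
\end{equation}
Their solution is $k_\pm=(1\pm\theta)u|g_{12}|/8\pi t^2$, where $\theta$ runs from 0 to 1 across the BCS phase. Thus $\mu-\mu^c=O(u^2)$, well inside the window (\ref{window}). A Rabi field shifts $\mu'$ by $\pm h$ for the modes $(c_1\pm c_2)/\sqrt2$. For $h\ll u^2$ the response is linear, with $\chi=\partial n/\partial\mu'$ at fixed $\Delta$. To leading order,
\begin{equation}\label{MF}
\Phi=\frac{\theta u|g_{12}|}{32\pi^2t^3},\qquad
\chi=\frac1{u|g_{12}|(1-\theta^2)}.
\end{equation}
For every $0<\theta<1$ these values violate Eq.~(\ref{bound}) by a factor of order $u^{-\gamma}$. Renormalizing their coefficients cannot help, because no equilibrium state in the window has $\Phi$ of order $u$ together with $\chi=O(1/u)$.

The next four sections prove Eq.~(\ref{main}). Constants $C$ are independent of $u$ and $V$. We write $X\lesssim Y$ if $X\le C_\eta u^{-\eta}Y$ for every $\eta>0$, and call a random variable \emph{tame} if all its moments are $\lesssim1$. We put $M=u^{-\eta}$ with $\eta$ arbitrarily small. A tame variable exceeds $M$ with a probability smaller than every power of $u$, which we call negligible. Brackets denote the Gibbs state of $H_P$, and $Z$ and $p$ its partition function and pressure. Every step applies equally to $H_R$.

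\textit{Occupation numbers}--
We first show that $n_{ix}$ is tame. The energy-entropy inequality \cite{EEB} gives $\langle O^\dagger[O,H_P]\rangle\le\langle[O,O^\dagger]\rangle$, as one checks from $y\le e^y-1$ in the energy basis. Let $f*$ denote averaging over a cube of side $r$, and take $O=(f*c_i)_x^k$.

Antinormally ordered products are moments of the Husimi distribution, a translation-invariant probability law for classical fields $z=(z_1,z_2)$. Each reordering lowers the degree by two, and the commutator of two averaged fields is at most $r^{-3}$. Put $q=2k$, $w=f*z_i$ and $b_q=\|1+|z_x|\|_q$. Since $\mu_i$ and $h$ are $O(u)$, H\"older's inequality gives
\begin{multline}\label{EE}
u\,\mathrm{Re}\,E\Big[|w|^{q-2}w^*\,f*\Big(z_i\sum_jg_{ij}|z_j|^2\Big)\Big]\\
+t_i\,\mathrm{Re}\,E\big[|w|^{q-2}w^*Dw\big]\le C\big(ub_q^q+r^{-3}b_q^{q-2}\big).
\end{multline}
By summation by parts, the kinetic term is at least $C^{-1}E|\nabla(|w|^{k-1}w)|^2$. Hence $E|w_x-w_y|^q$ is at most $C|x-y|^2$ times that term.

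Suppose that $b_{q_0}\ge u^{-\eta}$ along a sequence $u\to0$. Call a scale $r$ \emph{flat} if $\|z_x-z_y\|_q=o(b_q)$ for every even $q\ge q_0$, uniformly for $x,y$ in a cube of side $r$. The scale $r=1$ is trivially flat. At a flat scale the averaging can be removed from the first term of Eq.~(\ref{EE}), with error $o(ub_{q+2}^{q+2})$. We sum over $i$ with weights $g_{ii}^{(k-1)/2}$. With $y_i=\sqrt{g_{ii}}|z_i|^2$ and $\varrho=g_{12}/\sqrt{g_{11}g_{22}}$, the resulting integrand satisfies
\[
y_1^k(y_1+\varrho y_2)+y_2^k(y_2+\varrho y_1)\ge(1-|\varrho|)\sum_iy_i^{k+1}.
\]
Both the interaction and the kinetic contributions are then nonnegative, so
\begin{align}
b_{q+2}^{q+2}&\le C(1+u^{-1}r^{-3})\,b_q^q,\label{ba}\\
E|w_x-w_y|^q&\le C|x-y|^2(u+r^{-3}u^{2\eta})\,b_q^q.\label{bb}
\end{align}
By Eq.~(\ref{bb}), the scale $\lceil\min(ru^{-\eta/2},u^{-1/3})\rceil$ is also flat. After finitely many steps we reach $r\ge u^{-1/3}$. Then Eq.~(\ref{ba}) gives $b_{q+2}\le C$, a contradiction. Thus $n_{ix}$ is tame.

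\textit{Pressure}--
We next show that in the window (\ref{window})
\begin{gather}
|p-p_c-p_1|\lesssim u^2,\label{press}\\
p_1=\sum_i\mu_in_i^c-\frac u2\sum_{ij}g_{ij}(1+\delta_{ij})n_i^cn_j^c.\nonumber
\end{gather}
By tameness the field changes $p$ by $\lesssim u^2$, so we may set $h=0$. Write $H=H_c+u\sum_xW(n_x)$, where $H_c$ is the ideal gas at chemical potential $-u^2$. Its densities are $n_i^c-O(u)$. Its Gibbs state is a mixture of coherent states, whose amplitude $\phi$ is Gaussian with covariance $\Gamma_i=(e^{t_iD+u^2}-1)^{-1}$. Given $\phi$, the $n_{ix}$ are independent Poisson variables. Let $W_0(\phi_x)$ be the Poisson mean of $W$, and $\bar W=EW_0$. Then $-u\bar W=p_1+O(u^2)$, and the variational principle gives the lower bound on $p$.

For the upper bound, let $e^{-uW_1}$ be the Poisson mean of $e^{-uW}$. The Golden-Thompson inequality gives $Z/Z_c\le E\exp[-u\sum_xW_1(\phi_x)]$. The function $W$ is bounded below and grows quadratically. Therefore $W_1(z)\ge W_0(z)-CuM^8$ for $|z|\le M$, and $W_1(z)\ge M^4/C$ otherwise.

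We estimate this classical integral by a shift of the field, in the spirit of Ref.~\cite{BG}. Talagrand's inequality \cite{Tal} states that a law with relative entropy $S$ with respect to that of $\phi$ can be realized as $\phi+v$ with $E(v,\Gamma^{-1}v)\le S$. We apply it to the interacting classical law. Since $\Gamma_i^{-1}\ge t_iD$,
\begin{equation}\label{shift}
-\ln\frac Z{Z_c}\ge E\sum_x\big[C^{-1}|\nabla v|^2+uW_1(\phi+v)\big].
\end{equation}
Projecting each $v_x$ onto the ball $|v|\le\sqrt M$ does not increase $|\nabla v|$. Outside the negligible event $|\phi_x|>M^{1/4}$, the function $W_0(\phi+v)$ is $O(M^2)$ on this ball and increases radially beyond it. We may thus assume $|v|\le\sqrt M$ and replace $W_1$ by $W_0-CuM^8$. By Eq.~(\ref{window}), Wick's expansion reads
\begin{multline}
W_0(\phi+v)=\bar W+\frac12\sum_{ij}g_{ij}|v_i|^2|v_j|^2\\
+O(\sqrt u)|v|^2+\sum_{l=0}^3X_lv^l.
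\end{multline}
Here $EX_0=0$. For $l\ge1$, $X_lv^l$ stands for monomials of degree $l$ in $v,v^*$ times Wick polynomials of degree $4-l$ in $\phi$, and $X_1$ also contains a term $O(\sqrt u)\phi$. The quartic term is at least $|v|^4/C$. It absorbs $O(\sqrt u)|v|^2$ at a cost $O(u^2)$ per site in Eq.~(\ref{shift}).

Put $G=(D+u)^{-1}$ and split $X_l=uGX_l+DGX_l$. The bounds $\Gamma_i(x)\le C/(1+|x|)$ and $uG^2(x)+G(x)\le Ce^{-\sqrt u|x|/C}/(1+|x|)$ give
\begin{gather}
E|uGX_l|^2\lesssim u^{(4-l)/2},\nonumber\\
E|\nabla GX_{1,2}|^2\lesssim1,\qquad E|\nabla GX_3|^2\le Cu^{-1/2}.
\end{gather}
By Young's inequality, the first part of $uX_lv^l$ is bounded by $\epsilon u|v|^4+Cu|uGX_l|^{4/(4-l)}$, with $\epsilon$ small and fixed. The last term has mean $\lesssim u^2$; for $l=3$ we use that $X_3$ is Gaussian. After summation by parts, the second part is bounded on each bond $xy$ by
\[
\epsilon|\nabla v|^2+Cu^2|\nabla GX_l|^2(|v_x|+|v_y|)^{2l-2}.
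\]
For $l=1,2$ the last term has mean $\lesssim Mu^2$. For $l=3$ it is absorbed by the quartic term, except on the negligible event $|\nabla GX_3|^2>1/(Cu)$. This proves Eq.~(\ref{press}).

We now restore $h$ and use the convexity of $p$ twice. Shifting $\mu_i$ by $u^{3/2}$ in Eq.~(\ref{press}) gives $\langle n_{ix}\rangle-n_i^c\lesssim\sqrt u$. Doubling both $u$ and $\mu_i$ gives $\langle\sum_i\mu_iN_i-H_{\rm I}\rangle/V-p_1\lesssim u^2$, where $H_{\rm I}$ is the interaction and $N_i$ the particle number.

From here on we write $H=H_0+U$, where $H_0$ is the ideal gas at chemical potential $-\kappa^2$, with $\kappa=u^{3/4}$. Its pressure is $p_c-\kappa^2\sum_in_i^c+O(\kappa^3)$. The two preceding bounds then yield the entropy estimate
\begin{equation}\label{entropy}
\ln(Z_0/Z)-\langle U\rangle\lesssim(u^2+\kappa^2\sqrt u+\kappa^3)V\lesssim u^2V.
\end{equation}

\textit{World lines}--
Expanding in the hopping and in $h$ represents $Z$ as a positive sum over world lines \cite{Gin65}, with imaginary time on a circle of length one. There are closed loops and open paths. A pair vertex starts, or ends, one open path of each species. A Rabi vertex ends a path of one species and starts a path of the other. The weight is that of $H_0$ times $h^{N_v}e^{-U}$, where $N_v$ counts the vertices and $U$ is now integrated over time.

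Reversing the open paths of species 2 turns pair vertices into Rabi vertices. It also changes $U$, because particles interact only at equal times. To control this change we first average over part of the time variables.

Call jumps and vertices \emph{events}, and call the piece of a line between consecutive events a \emph{stay}. A stay $a$ makes $k_a\ge0$ full turns of the time circle and covers a further arc $I_a$ of length $\tau_a<1$. Its weight is $e^{-\Lambda_i(k_a+\tau_a)}$, with $\Lambda_i=6t_i+\kappa^2$. Loops without events are counted as stays with $\tau_a=0$. As in the regeneration method for Markov chains \cite{Num}, we split
\begin{equation}
e^{-\Lambda_i\tau}=e^{-\Lambda_i}+(e^{-\Lambda_i\tau}-e^{-\Lambda_i}).
\end{equation}
We call the stay \emph{loose} in the first term and \emph{rigid} in the second. Equivalently, stays are independently marked loose with probability $e^{-\Lambda_i(1-\tau)}\ge e^{-\Lambda_i}$. If an open 2-path receives no loose stay, we mark its first stay loose.

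A \emph{block} is a maximal set of events joined by rigid stays. The \emph{skeleton} $\mathcal S$ records the diagram with labeled events, the integers $k_a$, the marks, and the lengths $\tau_a$ of the rigid stays. What remains is one overall time for each block. Since the weight of a loose stay does not depend on $\tau$, these times are independent and uniform in the absence of $U$. Denote their uniform average by $\mathbb E$. The weight of a skeleton is
\begin{equation}\label{weight}
w(\mathcal S)\,h^{N_v}\,\mathbb Ee^{-U},
\end{equation}
up to a factor between 1 and $e^{\Lambda_2N_*}$ from the forced marks. Here $w$ is the product of the ideal weights, and $N_*$ counts the open 2-paths with exactly one loose stay.

We need three local bounds. First, let $J_x$ count the events involving the site $x$. Inserting $e^{J_x}$ multiplies the hopping and field terms at $x$ by $e$. The added operator is bounded by $C(1+\sum_{|y-x|\le1}n_y)$, where $n_y=n_{1y}+n_{2y}$. Thus
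\[
\Big\langle\exp\Big[J_x-C\int_0^1\Big(1+\sum_{|y-x|\le1}n_y\Big)d\tau\Big]\Big\rangle\le1.
\]
So $J_x$ is tame, and so is $L_x=\sum_{a\text{ at }x}(k_a+1)\le2J_x+2\int n_xd\tau$.

Second, by the independent marking, a stay at $x$ touches a block of more than $r$ events with probability at most $C\langle L_x\rangle e^{-r/C}$. Block sizes are therefore tame. By H\"older's inequality, so are products of tame variables and their sums over a tame distance from $x$. We denote any such variable by $Y_x$. A sum of $Y_x$ over a random set of blocks or vertices has mean at most $M$ times the mean size of the set, plus a negligible multiple of $V$.

Third, a path counted by $N_*$ joins two vertices at a tame distance. The mean number of vertex pairs at two given sites is $h^2$ times a Duhamel correlation of the field operators, which is bounded by their second moment. Hence
\begin{equation}\label{Nstar}
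\langle N_*\rangle\lesssim h^2V\lesssim u^4V.
\end{equation}

\textit{Reversal of open paths}--
Reversing all open 2-paths is a bijection from the skeletons of $H_P$ to those of $H_R$, and it preserves $w$. Let $A$ be the set of stays on these paths, and $B$ the set of all other stays. Each such path consists of two end pieces, rigidly attached to its vertices, and of interior blocks. Let $\ell$ be the total number of interior blocks.

In both skeletons we give each end piece its own independent uniform time. This changes $U$ by at most $uY_x$ per vertex. The sets $A$ and $B$ then depend on disjoint sets of block times, and the reversal can be realized as $I_a\to-I_a$ for $a\in A$. Let $\tilde U$ be the interaction after this reflection. Jensen's inequality applied to Eq.~(\ref{weight}) gives, up to negligible terms,
\begin{multline}\label{Jensen}
\ln\frac{Z_R(h')}{Z_P(h)}\ge\big[\ln(1+\sqrt u)-CuM\big]\langle N_v\rangle\\
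-\Lambda_2\langle N_*\rangle+\Big\langle\ln\frac{\mathbb Ee^{-\tilde U}}{\mathbb Ee^{-U}}\Big\rangle.
\end{multline}

At fixed skeleton,
\begin{equation}
U=\text{const}+\sum_a\nu_a\tau_a+u\sum_{a<a'}g_{aa'}|I_a\cap I_{a'}|.
\end{equation}
Here $|\nu_a|\le CuL_x$ for a stay at $x$, the pairs lie on a common site, and $g_{aa'}$ is the coupling of their species. Only the part $U_{AB}$ that couples $A$ to $B$ changes under the reflection. So $\delta U=\tilde U-U$ is a sum of terms $\delta U_{aa'}=O(u)$ with $a\in A$ and $a'\in B$. Each term vanishes on averaging over the block times of either stay, because a common shift of those times places its arc uniformly on the circle.

The logarithm in the last term of Eq.~(\ref{Jensen}) equals $-\int_0^1\mathbb E_s\delta U\,ds$, where $\mathbb E_s$ has weight $e^{-U-s\delta U}$. Fix all block times except the at most four on which $\delta U_{aa'}$ depends. The sum $X$ of the terms of $U+s\delta U$ that involve these times is bounded by $uY_x$. By Taylor's formula, the conditional mean of $\delta U_{aa'}$ is the uniform average of $-X\delta U_{aa'}$, with error $u^3Y_x$. A term of $X$ survives this average only if it depends on a block of $a$ and on a block of $a'$, so it belongs to $U_{AB}+s\delta U$. Each surviving product depends on at most eight block times, whose conditional law is uniform up to $uY_x$. Integrating over $s$, we find
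\begin{equation}\label{Q}
\ln\frac{\mathbb Ee^{-\tilde U}}{\mathbb Ee^{-U}}=Q+R,\qquad
Q=\tfrac12\mathbb E\big(\tilde U_{AB}^2-U_{AB}^2\big),
\end{equation}
where $|R|$ is at most a sum of $u^3Y_x$ over the $\ell+N_v$ blocks and end pieces of $A$.

The leading term $Q$ is odd under reversal. Let $C_{aa'}(\tau)$ be the covariance under $\mathbb E$ of the indicators of $I_a$ and $I_{a'}$ at time separation $\tau$. Let $C^B_{xy}(\tau)$ be the correlation function of the potential that the arcs of $B$ exert on species 2. Then
\[
Q=\frac12\sum_{a,a'\in A}\int_0^1\big[C_{aa'}(-\tau)-C_{aa'}(\tau)\big]C^B_{x_ax_{a'}}(\tau)\,d\tau.
\]
Only distinct stays that touch a common block contribute, and on an open path that block is unique. Hence $Q=\sum_bF(b)$ is a sum over the blocks of $A$, with $|F(b)|\le u^2Y_x$. For an interior block, $F(b)$ depends only on the sites and rigid lengths of $b$ and on the skeleton of $B$. It changes sign when $b$ is reversed.

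Put $\hat F=F/(u^2M)$ when this ratio is at most one in magnitude, and $\hat F=0$ otherwise. We will bound the mean of
\begin{equation}
\Xi_\pm=\pm\epsilon\kappa\sum_{b\text{ interior}}\hat F(b)+\epsilon^2\kappa^2\ell
\end{equation}
by summing $e^{\Xi_\pm}$ against the ideal weights, first over $A$ at fixed $B$ and fixed vertices.

Summed over its free parameters, a loose stay has weight $\alpha=1/(e^{\Lambda_2}-1)$ and a rigid stay has weight $\beta=1/\Lambda_2-\alpha$. With the hopping matrix $J=t_2(6-D)$, a block followed by a loose stay has the kernel $K=\alpha J/(1-\beta J)$. Since $6t_2\beta$ stays below one, the weights of blocks and end pieces decay exponentially with their number of jumps. Moreover,
\begin{equation}\label{gap}
1-K=\frac{t_2D+\kappa^2}{\Lambda_2(1-\beta J)}\ge\frac{D+\kappa^2}C.
\end{equation}
We insert $e^{\Xi_\pm}$ and, following Combes and Thomas \cite{CT}, conjugate the kernel by $e^{\epsilon\kappa d}$, where $d$ is the distance from a fixed site. In the new kernel $K'$, a block from $x$ to $y$ acquires the factor
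\[
\exp\big\{\epsilon\kappa[\pm\hat F(b)+d(y)-d(x)]+\epsilon^2\kappa^2\big\}.
\]
The square bracket is odd under reversal of $b$, so it enters the symmetric part of $K'$ only through a hyperbolic cosine. That part thus differs from $K$ by at most $C\epsilon^2\kappa^2$ in norm, and it obeys the lower bound in Eq.~(\ref{gap}) for small fixed $\epsilon$.

As $K'$ has nonnegative entries, its spectral radius is an eigenvalue, and is therefore below one. The entries of $\sum_nK'^n=(1-K')^{-1}$ are bounded by $C(D+\kappa^2)^{-1}(0,0)$, which is finite uniformly in $\kappa$ in three dimensions. Undoing the conjugation and adding the end pieces, we see that the total weight of a 2-path from $x$ to $y$ is at most
\[
G_2(x,y)=Ce^{-\epsilon\kappa|x-y|},
\]
whatever $B$ and the vertex times are.

The remaining sum is that of an ideal gas. Closed loops give $Z_0$. Open 1-paths, integrated over the vertex times, give $G_1=(t_1D+\kappa^2)^{-1}$. The vertices form cycles of alternating species, so
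\begin{equation}
Z\langle e^{\Xi_\pm+U}\rangle\le Z_0\exp\sum_{n\ge1}\frac{h^{2n}}n\mathrm{Tr}(G_1G_2)^n.
\end{equation}
The matrix $G_1G_2$ has entries at most $C\kappa^{-2}$ and row sums at most $C\kappa^{-5}$. Since $h^2\kappa^{-5}=O(u^{1/4})$, the exponent is at most $Cu^{5/2}V$. Jensen's inequality and Eq.~(\ref{entropy}) now give $\langle\Xi_\pm\rangle\lesssim u^2V$ for both signs. Therefore
\begin{equation}
\langle\ell\rangle\lesssim u^{1/2}V,\qquad
\Big|\Big\langle\sum_{b\text{ interior}}\hat F(b)\Big\rangle\Big|\lesssim u^{5/4}V.
\end{equation}

The truncation of $F$ has a negligible effect. The interior blocks thus contribute $\lesssim Mu^{13/4}V$ to $|\langle Q\rangle|$ and $\lesssim Mu^{7/2}V$ to $\langle|R|\rangle$. The end pieces contribute at most $Cu^2M\langle N_v\rangle$, which the first term of Eq.~(\ref{Jensen}) exceeds. With Eq.~(\ref{Nstar}) and $\eta$ small enough, the right side of Eq.~(\ref{Jensen}) is at least $-u^{3+\gamma}V$. This is the first line of Eq.~(\ref{main}). Starting from $H_R$ gives the second, and completes the proof.

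\textit{Classical fields}--
Equation (\ref{response}) ties pairing to spin coherence. One can go further in the standard effective theory of the dilute gas near its transition \cite{Baym}, which applies also in the continuum. It has classical fields with the action
\begin{equation}
S=\sum_{x,i}t_i|\nabla z_i|^2+\mathcal V[|z_1|^2,|z_2|^2].
\end{equation}
Here the symmetry behind Eq.~(\ref{main}) is exact, and is simply $z_2\to z_2^*$. We allow any real functional $\mathcal V$ for which the moments of $z_x$ are bounded uniformly in $x$ and $V$.

At fixed amplitudes $|z_{ix}|$, the phases form two independent ferromagnetic XY models. Their correlations $\mathcal G_i=E[z_{ix}^*z_{iy}\,|\,\text{amplitudes}]$ are nonnegative by Griffiths' inequality \cite{Gin70}. The pair correlation is $E[\mathcal G_1\mathcal G_2]$. For $q>1$, H\"older's inequality bounds it by $(E\mathcal G_1)^{1-1/q}(E\mathcal G_1\mathcal G_2^q)^{1/q}$, and likewise with the species exchanged. Thus, for $i=1,2$,
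\begin{equation}\label{classical}
0\le\langle z_{1x}^*z_{2x}^*z_{2y}z_{1y}\rangle\le C_q\langle z_{ix}^*z_{iy}\rangle^{1-1/q},
\end{equation}
where $C_q^q=\sup_x\langle|z_x|^{2q+2}\rangle$. The argument also applies to fields smeared with nonnegative functions, so it does not depend on the cutoff.

By Eq.~(\ref{classical}), long-range order of the pairs requires long-range order of both species. If either one-body correlation decays exponentially, the pair correlation decays at least at the same rate. The effective theory has no BCS phase at any coupling.

\textit{Discussion and conclusion}--
The two results have different scopes. Equations (\ref{main})--(\ref{bound}) are proved for the quantum gas at any fixed lattice spacing, with no classical-field approximation. They leave open a pair amplitude much smaller than $u$, and they do not by themselves prove atomic BEC. Equation (\ref{classical}) gives BEC, but its application to the quantum gas rests on the usual effective-theory reduction \cite{Baym}.

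Our conclusions are asymptotic in the coupling. They do not fix the phase diagram at the gas parameter $n^{1/3}a_{11}=0.1$ used for illustration in Ref.~\cite{SY}, or the order of the transition. They do not concern molecular condensates, which need a two-body bound state. On the other hand, Eq.~(\ref{bound}) also holds with the two channels exchanged, so it constrains the uncondensed transverse ferromagnet of Ref.~\cite{ferro} in the same way.

Equation (\ref{response}) also suggests a measurement. A pair field is hard to apply, whereas a weak Rabi field between two hyperfine states is routine. Near the transition, the coherence that it induces bounds the pair amplitude from above.

In conclusion, the pair and spin responses of a weakly interacting binary Bose gas coincide in the critical region, for arbitrary masses and throughout the mean-field-stable region. The BCS state predicted above the BEC temperature is incompatible with this symmetry, and does not survive in the dilute limit.

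\end{document}
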